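# Optimal Memory Approximate Message Passing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Memory approximate message passing (MAMP) reaches the fixed point of orthogonal/vector AMP (OAMP/VAMP) for right-unitarily-invariant matrices without a matrix inverse. Several other inverse-free algorithms do the same. However, the best accuracy attainable after a given number of iterations has been known only for matrices with independent entries. This paper determines it for every bounded spectrum, every finite-variance prior and every positive noise level. The minimum mean square error (MSE) after $T$ rounds of matrix-vector products is given by a scalar recursion, which is a continued fraction in the recurrence coefficients of the spectrum. A new MAMP attains this limit at all iterations simultaneously, without damping. The converse holds for arbitrary adaptive algorithms with unlimited computation and $o(N)$ products per round. A variant of the new MAMP reaches the $T$-round limit with $O(T\log T)$ products. This determines, up to a logarithmic factor, the number of products needed for any MSE above the OAMP/VAMP fixed point.

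## I. Introduction

We study the recovery of $x\in\mathbb C^N$ from
$$y=Ax+n,\tag{1}$$
where $A\in\mathbb C^{M\times N}$, the entries of $x$ are independent and identically distributed (IID), and $n\sim\mathcal{CN}(0,\sigma^2I)$. In a large system, the main cost of an iterative estimator is multiplication by $A$ and $A^{\rm H}$. We ask how small the MSE can be after a given number of such steps.

### A. Background

AMP [2], [3] uses two products per iteration, but it is designed for IID matrices. OAMP/VAMP [4]–[6] handles all right-unitarily-invariant matrices, but it solves a linear system in each iteration.

Liu, Huang and Kurkoski [1] introduced MAMP, which replaces this linear solve by a matched filter with memory. They proved that it converges to the OAMP/VAMP fixed point, and they optimized its relaxation and damping parameters one iteration at a time. Other inverse-free methods include convolutional AMP [7], warm-started conjugate gradient VAMP [8] and rotationally invariant AMP [9], [10]. A recent numerical comparison by number of products [11] finds that the faster of [1] and [8] depends on the condition number. No limit is known against which these methods can be measured.

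The closest result is due to Celentano, Montanari and Wu [12], with an extension in [13]. For matrices with independent entries, they show that Bayes AMP is optimal at each iteration among first-order methods with Lipschitz nonlinearities. For invariant ensembles, there are optimality results for OAMP in linear models [14] and spiked models [15]. These count a whole matrix function, such as an inverse, as one step, so they do not describe the cost of avoiding it. Query lower bounds in numerical linear algebra [16]–[18] do count products, but they do not give the Bayes error for a general prior.

### B. Contributions

This paper finds the limit and an algorithm that attains it, called continued-fraction MAMP (CF-MAMP).

- CF-MAMP has a scalar state evolution $\rho_1,\rho_2,\dots$, although it has long memory. Its MSE after $T$ iterations is $\operatorname{mmse}(\rho_T)$ (Theorem 1). It converges monotonically to the OAMP/VAMP fixed point.
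- No algorithm with $T$ rounds and $o(N)$ products can guarantee a smaller MSE (Theorem 2). No continuity, separability or message-passing structure is assumed.
- If a target MSE needs $T$ rounds, then the least number of products that reaches it lies between $2T-1$ and $2T\log_2(4T)$ (Theorem 3).
- For every prior, some spectra with condition number $\kappa$ require order $\kappa$ rounds before any appreciable progress is made (Corollary 1).

The algorithm combines the orthogonality principle of [1], [4], [6] with the polynomials of Golub–Kahan bidiagonalization [19]. The converse draws on two earlier ideas. One is that orthogonalized products behave like Gaussian observations of the signal [13], [16]. The other is that adaptive queries to an invariant matrix can be confined to a Krylov space [17].

## II. Preliminaries

### A. Problem Formulation

**Definition 1 ($T$-round algorithm).** An algorithm receives $y$ and an independent random seed. It knows the prior, $\sigma^2$ and the singular values of $A$. Its only other access to $A$ is through at most $Q$ products $Au$ or $A^{\rm H}u$. The type and vector of each product, and the output $\hat x$, are arbitrary measurable functions of what it has seen so far. It has $T$ rounds if its products can be split into consecutive, possibly empty, blocks of types
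$$A,\ A^{\rm H},\ A,\ A^{\rm H},\ \dots,\ A,\ A^{\rm H},\ A,$$
with $T$ blocks of type $A^{\rm H}$.

Adaptivity within a block is allowed. For example, $T$ iterations of AMP or of the MAMP in [1] form a $T$-round algorithm. Throughout, $T$ is fixed and $N\to\infty$.

### B. Assumptions

The entries of $x$ are copies of a variable $X$ with zero mean and unit variance, and $\sigma>0$. We write $A=U\Sigma V$, where $U$ and $V$ are unitary, $V$ is Haar distributed, and $x,n,U,V$ are independent. The nonnegative diagonal matrix $\Sigma$ is deterministic. An independent random $\Sigma$ is covered by conditioning.

Put $\Lambda=\Sigma^{\rm H}\Sigma$ and $W=A^{\rm H}A$. We assume that $\|\Lambda\|\le L$ and that the empirical eigenvalue distribution of $\Lambda$ converges to a law $\mu\ne\delta_0$. If $\mu$ has finite support, we also assume that all eigenvalues lie in that support. A polynomial that vanishes in $L^2(\mu)$ therefore vanishes on the spectrum of $\Lambda$.

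### C. Overview of OAMP/VAMP

For $Z\sim\mathcal{CN}(0,1)$ independent of $X$, let
$$\eta_\rho(r)=\mathrm E[X\mid X+Z/\sqrt\rho=r],\qquad \operatorname{mmse}(\rho)=\mathrm E|X-\eta_\rho(X+Z/\sqrt\rho)|^2,$$
with $\operatorname{mmse}(0)=1$. It is standard that $\operatorname{mmse}$ is positive, continuous and nonincreasing. Define
$$\phi(\rho)=\frac1{\operatorname{mmse}(\rho)}-\rho,\qquad \gamma(s)=\Big(\int\frac{d\mu(\lambda)}{s+\lambda/\sigma^2}\Big)^{-1}-s .$$

The function $\phi$ is nondecreasing. To see this, combine the posterior mean linearly with a fresh observation of signal-to-noise ratio (SNR) $h$. This gives $1/\operatorname{mmse}(\rho+h)\ge1/\operatorname{mmse}(\rho)+h$. By Jensen's inequality, $\gamma$ is nondecreasing and bounded.

The state evolution of OAMP/VAMP [4]–[6] iterates $\rho\mapsto\gamma(\phi(\rho))$ from $0$. It increases to the smallest fixed point of this map, denoted by $\rho_\infty$.

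## III. Continued-Fraction MAMP

### A. Orthogonal Polynomials of the Spectrum

Let $\pi_0=1,\pi_1,\dots$ be the orthonormal polynomials of $\mu$. Let $q_1,q_2,\dots$ be those of $\lambda\,d\mu(\lambda)$, indexed so that $\deg q_k=k-1$. Leading coefficients are positive. Polynomials that do not exist, because the support is finite, are set to zero. Put
$$\alpha_k=\int\lambda q_k\pi_{k-1}\,d\mu,\qquad\beta_k=\int\lambda q_k\pi_k\,d\mu .$$
The polynomial $\lambda q_k$ is $\mu$-orthogonal to all polynomials of degree at most $k-2$. Hence
$$\lambda q_k=\alpha_k\pi_{k-1}+\beta_k\pi_k\quad\text{in }L^2(\mu).\tag{2}$$

For $a_1,\dots,a_t>0$, define
$$\Gamma_t(a_1,\dots,a_t)=\cfrac{\alpha_1^2}{\sigma^2+\cfrac{\beta_1^2}{a_1+\cfrac{\alpha_2^2}{\sigma^2+\cfrac{\beta_2^2}{a_2+\cdots}}}}\,,\tag{3}$$
where the fraction ends at $a_t$. Equivalently, $\Gamma_t=\alpha_1^2/R_1$, where
$$R_t=\sigma^2+\frac{\beta_t^2}{a_t},\qquad R_k=\sigma^2+\frac{\beta_k^2}{a_k+\alpha_{k+1}^2/R_{k+1}}.\tag{4}$$
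The function $\Gamma_t$ is continuous and nondecreasing in each argument. It depends only on the first $2t$ moments of $\mu$.

The *filter* for $(a_1,\dots,a_t)$ is the polynomial $p=\sum_{k=1}^tc_kq_k$, together with the weights $d_1,\dots,d_t$, given by
$$c_1=\frac1{\alpha_1},\qquad c_{k+1}=-\frac{\alpha_{k+1}\beta_k\,c_k}{\alpha_{k+1}^2+a_kR_{k+1}}\ \ (k<t),\qquad d_k=\beta_kc_k+\alpha_{k+1}c_{k+1},\tag{5}$$
with $c_{t+1}=0$.

### B. The Algorithm

Starting from $\rho_0=0$, define
$$\boxed{\;s_t=\phi(\rho_{t-1}),\qquad\rho_t=\Gamma_t(s_t,s_{t-1},\dots,s_1).\;}\tag{6}$$

*CF-MAMP:* Let $(p_t,d_{t,k})$ be the filter for $(s_t,\dots,s_1)$. Starting from $x_1=0$, compute
$$r_t=p_t(W)A^{\rm H}y-\sum_{k=1}^td_{t,k}\,\pi_k(W)\,x_{t+1-k},\tag{7a}$$
$$\hat x_t=\eta_{\rho_t}(r_t),\qquad x_{t+1}=\frac1{s_{t+1}}\Big(\frac{\hat x_t}{\operatorname{mmse}(\rho_t)}-\rho_tr_t\Big).\tag{7b}$$
The denoiser acts entrywise, and the output is $\hat x_T$.

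The design can be read as follows.

- Step (7b) is the usual nonlinear step of OAMP/VAMP.
- The interference in $p_t(W)A^{\rm H}y$ is $\sum_kd_{t,k}\pi_k(W)x$. Applying $\pi_k(W)$ takes $k$ rounds. The newest estimate that can cancel the $k$th term is therefore $x_{t+1-k}$.
- The residual terms are orthogonal whatever the correlations between the estimates. No covariance matrix has to be tracked.

Each iteration is one round. Round 1 computes $A^{\rm H}y$. Round $t\ge2$ applies $W$ to the $t$ vectors $q_{t-1}(W)A^{\rm H}y$ and $\pi_{t-i}(W)x_i$, $2\le i\le t$. The three-term recurrences of the polynomials then supply every vector in (7a).

We also allow a general *schedule* $i(t,k)\in\{1,\dots,t\}$. It replaces $s_{t+1-k}$ by $s_{i(t,k)}$ as the $k$th argument of $\Gamma_t$ and of the filter, and it replaces $x_{t+1-k}$ by $x_{i(t,k)}$ in (7a). Unless stated otherwise, $i(t,k)=t+1-k$.

## IV. Main Properties of CF-MAMP

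### A. State Evolution

**Theorem 1 (State evolution).** For every law of $U$, every schedule and every $T\ge1$,
$$\tfrac1N\|\hat x_T-x\|^2\to\operatorname{mmse}(\rho_T)$$
in probability and in mean, where $\rho_T$ is computed with that schedule.

The proof is in Appendix A.

### B. Optimality at Every Iteration

**Theorem 2 (Converse).** Let $U$ be Haar distributed, and let $T\ge0$. For every sequence of $T$-round algorithms with $Q=o(N)$ and every $\varepsilon>0$,
$$\Pr\Big\{\tfrac1N\|\hat x-x\|^2<\operatorname{mmse}(\rho_T)-\varepsilon\Big\}\to0 .$$

The proof is in Appendix B.

Theorems 1 and 2 show that $\operatorname{mmse}(\rho_T)$ is the exact minimum MSE of $T$-round algorithms for bi-unitarily-invariant matrices. It is also their exact minimax MSE over right-unitarily-invariant ensembles with spectrum $\mu$.

Neither restriction in Theorem 2 can simply be removed. If $U=I$ is known, then $AA^{\rm H}$ is known and can be inverted without products. If $Q=N$, a single block reveals $A$.

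### C. Convergence

**Proposition 1.** The sequence $\rho_t$ is nondecreasing and converges to $\rho_\infty$.

The proof is in Section V-A. Thus CF-MAMP is Bayes optimal whenever OAMP/VAMP is.

### D. Complexity Comparison

For $\operatorname{mmse}(\rho_\infty)<D<1$, let $T(D)=\min\{T:\operatorname{mmse}(\rho_T)\le D\}$. Let $Q(D)$ be the least number of products with which some algorithm guarantees asymptotic MSE at most $D$ for every law of $U$.

**Theorem 3 (Number of products).** For every prior, spectrum and noise level,
$$2T(D)-1\ \le\ Q(D)\ \le\ 2T(D)\log_2\big(4T(D)\big).$$
CF-MAMP with a dyadic schedule achieves the upper bound.

The proof is in Section V-B. The table summarizes the results for Haar $U$.

| Algorithm | Products | Asymptotic MSE |
|---|---|---|
| Any $T$-round algorithm | $o(N)$ | $\ge\operatorname{mmse}(\rho_T)$ |
| MAMP [1], $T$ iterations | $O(T)$ | $\ge\operatorname{mmse}(\rho_T)$ |
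| CF-MAMP, $T$ rounds | $\le T^2+T-1$ | $=\operatorname{mmse}(\rho_T)$ |
| CF-MAMP, dyadic schedule | $\le2T\log_2(4T)$ | $\le\operatorname{mmse}(\rho_T)$ |

Apart from the products, both versions of CF-MAMP use $O(NT^2)$ arithmetic operations and $NT$ scalar denoiser evaluations.

## V. Parameter Optimization

### A. Optimization of the Filter

For a complex polynomial $p$, let $d_k(p)=\int\lambda p\,\pi_k\,d\mu$ and
$$\mathcal E(p)=\sigma^2\int\lambda|p|^2d\mu+\sum_{k=1}^t\frac{|d_k(p)|^2}{a_k}.$$

**Lemma 1.** Among polynomials with $\deg p<t$ and $d_0(p)=1$, the filter (5) minimizes $\mathcal E$, and the minimum is $1/\Gamma_t(a_1,\dots,a_t)$. Consequently,
$$\min_{\deg p<t}\Big\{\frac{|1-d_0(p)|^2}{a_1}+\mathcal E(p)\Big\}=\frac1{a_1+\Gamma_t(a_1,\dots,a_t)}.\tag{8}$$

*Proof.* Write $p=\sum_{k\le t}c_kq_k$ in $L^2(\lambda\,d\mu)$, with $c_k=0$ when $q_k=0$. By (2),
$$d_0(p)=\alpha_1c_1,\qquad d_k(p)=\beta_kc_k+\alpha_{k+1}c_{k+1},\qquad\int\lambda|p|^2d\mu=\sum_k|c_k|^2 .$$
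Minimize successively over $c_t,\dots,c_2$, using
$$\min_c\Big\{\frac{|e+\alpha c|^2}a+R|c|^2\Big\}=\frac{|e|^2}{a+\alpha^2/R},\qquad\text{attained at } c=-\frac{\alpha e}{\alpha^2+aR}.$$
This gives (4) and (5), and it leaves $R_1|c_1|^2=|d_0(p)|^2/\Gamma_t$. If $q_k=0$, then $\alpha_k=0$ and the formula returns $c_k=0$, as required. Minimizing over $d_0(p)$ gives (8). ∎

*Proof of Proposition 1.* When all $a_k=s$, the quantity minimized in (8) is
$$\int\big(|1-\lambda p|^2/s+\sigma^2\lambda|p|^2\big)\,d\mu .$$
The integrand has pointwise minimum $(s+\lambda/\sigma^2)^{-1}$, attained at the continuous function $p=(\lambda+\sigma^2s)^{-1}$. By the Weierstrass theorem, $\Gamma_t(s,\dots,s)\uparrow\gamma(s)$.

Adding a level to (3) cannot decrease it. If $\rho_0\le\dots\le\rho_t$, then $s_1\le\dots\le s_{t+1}$, and so
$$\rho_{t+1}\ge\Gamma_t(s_{t+1},\dots,s_2)\ge\rho_t .$$
Thus $\rho_t$ is nondecreasing. Also $\rho_t\le\gamma(\phi(\rho_{t-1}))$, so its limit $\bar\rho$ satisfies $\bar\rho\le\rho_\infty$ and $\bar\rho\le\gamma(\phi(\bar\rho))$.

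Truncating (3) at a fixed level $k$ and letting $t\to\infty$ gives $\bar\rho\ge\Gamma_k(\phi(\bar\rho),\dots,\phi(\bar\rho))$. Letting $k\to\infty$ shows that $\bar\rho$ is a fixed point. Hence $\bar\rho=\rho_\infty$. ∎

### B. Optimization of the Schedule

Deep levels of (3) tolerate old estimates, so they can be refreshed less often. We use a dyadic rule, as in online multiplication [20]:
$$i(t,k)=1+2^j\big\lfloor(t-1)/2^j\big\rfloor\qquad\text{for }2^j\le k<2^{j+1}.$$

*Proof of Theorem 3.* Write $T=T(D)$, and let $\rho_t^{\rm d},s_t^{\rm d}$ be the state evolution of this schedule. We have $t+1-k\le i(t,k)\le t$. If $s_i^{\rm d}\ge s_i$ for all $i\le t$, then
$$s^{\rm d}_{i(t,k)}\ge s_{i(t,k)}\ge s_{t+1-k}.$$
Hence $\rho_t^{\rm d}\ge\rho_t$ and $s^{\rm d}_{t+1}\ge s_{t+1}$. By induction and Theorem 1, the asymptotic MSE after $T$ iterations is at most $D$.

We now count products. The vector $x_1=0$ costs nothing. For $1\le m<T$, the vector $x_{m+1}$ is used only up to degree $\sum_{j:\,2^j\mid m}2^j$. Each degree costs one application of $W$, and the results are stored. Summing over $m$ gives at most $(T-1)(1+\log_2T)$ applications. The vectors $q_k(W)A^{\rm H}y$ need $T-1$ more, and one product by $A^{\rm H}$. The total number of products is at most
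$$1+2(T-1)(2+\log_2T)\le2T\log_2(4T).$$

Conversely, an algorithm with at most $2T-2$ products has at most $T-1$ rounds. By Theorem 2, its asymptotic MSE for Haar $U$ is at least $\operatorname{mmse}(\rho_{T-1})>D$. ∎

## VI. Examples

### A. Comparison with AMP and OAMP/VAMP

Let $\delta=M/N$ be fixed. For IID $\mathcal{CN}(0,1/M)$ entries, $\mu$ is the Marchenko–Pastur law, with $\alpha_k^2=1$ and $\beta_k^2=1/\delta$. The tail of the fraction in (6) is then $\rho_{t-1}$, and $s_t+\rho_{t-1}=1/\operatorname{mmse}(\rho_{t-1})$. Therefore
$$1/\rho_t=\sigma^2+\operatorname{mmse}(\rho_{t-1})/\delta .$$
This is the state evolution of AMP, in agreement with [12], [13].

If $AA^{\rm H}=I/\delta$, then $\alpha_1^2=1$, $\beta_1^2=1/\delta-1$ and $\alpha_2=0$. The fraction stops at its first level, and (6) becomes the state evolution of OAMP/VAMP.

### B. Influence of the Condition Number

**Corollary 1.** For every prior and $\varepsilon>0$, there is $c>0$ with the following property. For each $\kappa\ge1$, some law $\mu$ on $[1,\kappa^2]$ satisfies $\operatorname{mmse}(\rho_T)\ge1-\varepsilon$ for all $T\le c\kappa$ and all $\sigma>0$.

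For these spectra, least squares has MSE at most $\sigma^2$. So neither sparsity nor a finite alphabet removes the worst-case dependence on $\kappa$ that is known for solving linear systems [18].

*Proof.* Choose $\rho_*>0$ with $\operatorname{mmse}(\rho_*)\ge1-\varepsilon$. Put $b=\frac18\min\{1,\rho_*/\phi(\rho_*)\}$ and $c=\sqrt{b/2}$.

Let $h$ be a real polynomial with $h(0)=0$ and degree at most $c\kappa$. Markov's derivative inequality gives $\sup_{[0,1]}|h|\le b\sup_{[0,\kappa^2]}|h|$. Since $b<1$, it follows that $|h(1)|\le b\sup_{[1,\kappa^2]}|h|$. By the Hahn–Banach and Riesz theorems, there is a probability measure $\nu$ on $[1,\kappa^2]$ such that $|h(1)|\le b\int|h|\,d\nu$ for all such $h$.

Take $\mu=(1-b)\delta_1+b\nu$. For $t\le c\kappa$, the polynomial $h=\lambda p_t$ satisfies $1=\int h\,d\mu\le2b\|h\|_{L^2(\nu)}$. Hence
$$\sum_{k\ge1}d_{t,k}^2=\int h^2d\mu-1\ge\frac1{4b}-1\ge\frac1{8b}.$$
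Lemma 1 gives $\rho_t\le8b\,s_t=8b\,\phi(\rho_{t-1})$. By induction, $\rho_t\le\rho_*$. ∎

## VII. Conclusions

The recursion (6) is the exact limit of estimation with a fixed number of multiplication rounds, and CF-MAMP attains it at every iteration. With a dyadic schedule, CF-MAMP is also optimal in the total number of products up to a logarithmic factor, uniformly over priors, spectra and noise levels. We have not determined whether that factor can be removed. The analysis assumes exact arithmetic, and the finite-precision behavior of CF-MAMP remains to be studied.

## Appendix A: Proof of Theorem 1

We use the Haar conditioning method of [5], [6]. The argument is included because the denoiser need not be Lipschitz. Write $a\approx b$ if $\|a-b\|^2/N\to0$ in probability.

*Regularity.* The function $\eta_\rho$ is continuous. The likelihood decreases with $|X-r|$, so $|\eta_\rho(r)-r|^2\le\mathrm E|X-r|^2=1+|r|^2$. By truncation and uniform continuity on compact sets, $a\approx b$ implies $\eta_\rho(a)\approx\eta_\rho(b)$ whenever $b$ has IID entries with a fixed square-integrable law.

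*Error recursion.* Let $f_t=x_t-x$ and $g_t=r_t-x$. Since $\lambda p_t=1+\sum_kd_{t,k}\pi_k$, we have $f_1=-x$ and
$$Vg_t=p_t(\Lambda)\Lambda^{1/2}\tilde n-\sum_{k=1}^td_{t,k}\,\pi_k(\Lambda)Vf_{i(t,k)},\tag{9}$$
$$f_{t+1}=\frac1{s_{t+1}}\Big(\frac{\eta_{\rho_t}(x+g_t)-x}{\operatorname{mmse}(\rho_t)}-\rho_tg_t\Big).\tag{10}$$
Here $\tilde n\sim\mathcal{CN}(0,\sigma^2I_N)$ is independent of $(x,V)$.

We construct matrices $F=[F_1,F_2,\dots]$ and $G=[G_1,G_2,\dots]$, one column at a time, with three properties:

- Each has IID centered circular Gaussian rows, with covariance independent of $N$. The objects $x,\tilde n,F,G$ are independent.
- $Vf_t\approx F_t$ and $g_t\approx G_t$.
- The entries of $F_t$ and $G_t$ have variances $1/s_t$ and $1/\rho_t$.

Let $f_1^\circ=-x$. Let $f^\circ_{t+1}$ be (10) with $G_t$ in place of $g_t$, and let $g_t^\circ$ be the right side of (9) with $F_i$ in place of $Vf_i$. Then $f_t^\circ\approx f_t$ and $g_t^\circ\approx Vg_t$. All normalized inner products used below converge by the law of large numbers.

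*The linear step.* Since $\int\pi_k\,d\mu=0$ for $k\ge1$, we have $F_i^{\rm H}g_t^\circ/N\to0$ for every $i$. Orthonormality of the $\pi_k$ and Lemma 1 give
$$\frac{\|g_t^\circ\|^2}N\to\sigma^2\int\lambda p_t^2\,d\mu+\sum_k\frac{d_{t,k}^2}{s_{i(t,k)}}=\frac1{\rho_t}.$$

*The nonlinear step.* Consider one coordinate, with noise $g\sim\mathcal{CN}(0,1/\rho_t)$ and error $e=\eta_{\rho_t}(X+g)-X$. The difference $g-e$ is a function of the observation, so $\mathrm E[\bar ge]=\mathrm E|e|^2=\operatorname{mmse}(\rho_t)$. Therefore
$$\frac{G_t^{\rm H}f^\circ_{t+1}}N\to0,\qquad\frac{\|f^\circ_{t+1}\|^2}N\to\frac{1/\operatorname{mmse}(\rho_t)-\rho_t}{s_{t+1}^2}=\frac1{s_{t+1}}.$$
Any other $G_i$ is a multiple of $G_t$ plus a centered vector independent of $(x,G_t)$. Hence $G_i^{\rm H}f^\circ_j/N\to0$ for all $i,j$, including $j=1$.

*Construction.* Reveal $Vf_1^\circ,\ V^{\rm H}g_1^\circ,\ Vf_2^\circ,\dots$ in this order. At the step for $f_t^\circ$, write
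$$f_t^\circ=\sum_{i<t}b_if_i^\circ+f^\perp,$$
with deterministic $b_i$ chosen so that $f^\perp$ is asymptotically orthogonal to the earlier $f_i^\circ$. Let $b^2=\lim\|f^\perp\|^2/N$.

If $b=0$, skip the query and set $F_t=\sum b_iF_i$. This keeps the limiting Gram matrix of the revealed vectors invertible.

If $b>0$, note that $f^\perp$ is also asymptotically orthogonal to the earlier $V^{\rm H}g_i^\circ\approx G_i$. Its projection on the subspace where $V$ is known is therefore negligible. On the orthogonal complement, $V$ is conditionally Haar. Hence $Vf^\perp\approx bZ$ for a fresh standard Gaussian vector $Z$, and we set $F_t=\sum b_iF_i+bZ$.

The same construction for $V^{\rm H}g_t^\circ$ produces $G_t$, using $F_i^{\rm H}g_j^\circ/N\to0$. The variances are correct because $V$ is unitary.

It follows that $\hat x_T\approx\eta_{\rho_T}(x+G_T)$, which proves convergence in probability. Finally, $\|\hat x_T\|^2\le C(N+\|x\|^2+\|\tilde n\|^2)$ for a constant $C$. This gives uniform integrability and convergence in mean. ∎

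## Appendix B: Proof of Theorem 2

We track the distance from the signal to the span of all vectors that the algorithm has handled. The inverse squared distance splits into a gain from products by $A^{\rm H}$ and a gain from products by $A$. Each gain is then bounded in terms of the other.

Fix $0<\tau<\min\{1/2,\sigma^2/L\}$. The abbreviation "whp" means with probability tending to one as $N\to\infty$ at fixed $\tau$. Append the product $A\hat x$ to the last block, and pad the blocks with zero vectors so that their lengths are deterministic. The total number $Q\ge1$ of products is still $o(N)$.

### 1) Reduction to queries of $V$

We first move a little noise into the signal. For independent standard Gaussian vectors $\xi$ and $n'$, set
$$z=x+\tau\xi,\qquad\tilde z=Vz,\qquad\tilde y=\Sigma\tilde z+(\sigma^2I-\tau^2\Sigma\Sigma^{\rm H})^{1/2}n',\qquad y=U\tilde y .$$
Then $(x,A,y)$ has the law (1).

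Next we sample $U$ only as it is needed. Let $\mathcal R\subset\mathbb C^M$ be the subspace on which $U$ has been fixed. A new direction orthogonal to $\mathcal R$ receives a uniform unit image in $(U\mathcal R)^\perp$. A new direction orthogonal to $U\mathcal R$ receives as preimage the normalized projection onto $\mathcal R^\perp$ of a fresh standard Gaussian vector $H_j$. By Haar invariance, this does not change the law of the experiment. Let $\omega$ collect the seed and the randomness of this sampler.

A product $Au=U\Sigma(Vu)$ queries $V$, and we call it a *forward step*. A product $A^{\rm H}u=V^{\rm H}(\Sigma^{\rm H}U^{\rm H}u)$ queries $V^{\rm H}$, and we call it a *backward step*. Each query is a function of $\tilde y$, $\omega$ and the earlier answers.

Let $S_j$ be the span of the forward queries and backward answers up to step $j$, and let $\tilde S_j=VS_j$. The map $V$ is known on $S_j$. We may thus take each forward query to be a unit vector $u\perp S_{j-1}$, and each backward query to be a unit vector $\tilde u\perp\tilde S_{j-1}$. A query inside the known subspace changes nothing.

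Condition on $x,\xi,\tilde z,\tilde y,\omega$ and the earlier answers. Then $V$ is Haar subject to its values on $S_{j-1}$ and $z$. A backward answer is therefore uniform on
$$\{w:\ \|w\|=1,\ w\perp S_{j-1},\ w^{\rm H}z=m\},\qquad m=\tilde u^{\rm H}\tilde z.\tag{11}$$
A forward answer is uniform on the analogous set with $\tilde S_{j-1}$, $\tilde z$ and $m=u^{\rm H}z$. Initially, given $(x,\xi)$, the vector $\tilde z$ is uniform on the sphere of radius $\|z\|$. These rules specify the whole experiment.

Define
$$\ell_j=\tfrac1N\operatorname{dist}(z,S_j)^2=\tfrac1N\operatorname{dist}(\tilde z,\tilde S_j)^2 .$$
Since $\ell_j=\ell_{j-1}-|m|^2/N$, its value is determined before the answer is drawn. Put $\Delta_j=1/\ell_j-1/\ell_{j-1}$ and
$$\hat\rho_j=\sum_{i\le j,\ \text{backward}}\Delta_i,\qquad\hat s_j=\frac1{\ell_0}+\sum_{i\le j,\ \text{forward}}\Delta_i .$$
If $\ell_j$ reaches zero, that increment is infinite and later ones are set to zero. Thus
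$$1/\ell_j=\hat\rho_j+\hat s_j.\tag{12}$$

### 2) Generating answers from Gaussian samples

Let $\theta=(NQ)^{-1/4}$. Then $\theta^2N\to\infty$ and $\theta^2Q\to0$.

**Lemma 2.** Fix $B>0$, and let $Z_i=\theta z+G_i$, where $G_1,G_2,\dots$ are fresh standard Gaussian vectors. The experiment can be realized with the following properties.

(a) At each backward step with $1/\ell_j\le B$, some unused samples $Z_i$ are read in order. The answer lies in the span of $S_{j-1}$ and these samples. It is computed from the samples, their inner products with $z$, and $S_{j-1},m,\Delta_j$.

(b) Let $K_j$ be the number of samples read up to step $j$. Then whp, $\theta^2K_j\le\hat\rho_j+\tau$ for all $j$ with $1/\ell_j\le B$.

There is likewise a realization for forward steps, with samples $\tilde Z_i=\theta\tilde z+\tilde G_i$ and with $\hat s_j-1/\ell_0$ in place of $\hat\rho_j$.

*Proof.* An *attempt* at step $j$ reads
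$$r=r_j=2+\big\lceil(1+\tfrac\tau{2B})\Delta_j/\theta^2\big\rceil=o(N)$$
samples and projects them onto $S_{j-1}^\perp$. Let $Y_1,\dots,Y_r$ be the projections and $E$ their span. The attempt succeeds if $\|P_Ez\|\ge|m|$, where $P_E$ is the orthogonal projection.

Since $\dim E\ge2$ almost surely, a successful attempt admits a unit vector $w\in E$ with $w^{\rm H}z=m$. Choose its coefficients in the basis $(Y_i)$ by a fixed measurable rule that uses only $m$, the Gram matrix of the $Y_i$, and the numbers $Y_i^{\rm H}z$. In (a), these are the inner products meant: they are taken after projection. Repeat with fresh samples until an attempt succeeds.

Consider the group of unitary maps that fix $S_{j-1}$ pointwise and fix $z$. It preserves the conditional law of $(Y_i)$ and the event of success, and $w$ is equivariant under it. The group acts transitively on (11). Hence $w$ has exactly the required conditional law.

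We next bound the probability of failure. Let $z_\perp$ be the projection of $z$ onto $S_{j-1}^\perp$, so that $\|z_\perp\|^2\ge N/B$. Then
$$r^{-1/2}\sum_iY_i=b\,z_\perp+G',\qquad b=\sqrt r\,\theta+g/\|z_\perp\|,$$
where $g\sim\mathcal{CN}(0,1)$ and $G'$ is standard Gaussian on the complement of $S_{j-1}$ and $z$. Adjoining this one vector to $S_{j-1}$ increases $1/\ell$ by $N|b|^2/\|G'\|^2$. The attempt succeeds whenever this is at least $\Delta_j$.

Since $\theta^2N\to\infty$, we have $|b|^2/(r\theta^2)\to1$ and $\|G'\|^2/N\to1$ in probability, uniformly over the past. So each attempt fails with conditional probability at most some $\epsilon_N\to0$.

The successful attempts contribute at most $\hat\rho_j+\tau/2+3Q\theta^2$ to $\theta^2K_j$. The expected contribution of all failed attempts is at most
$$\frac{\epsilon_N}{1-\epsilon_N}\big(B+\tau/2+3Q\theta^2\big)\to0 .$$
Markov's inequality gives (b). The forward case is identical. ∎

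Lemmas 4 and 5 below are statements about the law of the sequence $(\ell_j)$. Each may therefore use its own realization.

### 3) The signal side

Exact inner products with $x$ could reveal a discrete signal. The added noise $\tau\xi$ prevents this.

**Lemma 3.** Fix $\rho\ge0$. An estimator sees $O=\sqrt\rho\,z+G$, with $G$ a fresh standard Gaussian vector. It also sees $\|z\|$ and $k=o(N)$ adaptively chosen exact linear measurements of $z$. Then whp its output satisfies
$$\|\hat z-z\|^2/N\ge\operatorname{mmse}(\rho)-5\tau .$$

*Proof.* We first treat an estimator $a(O)$ that uses only $O$. Let $(X,O_1)$ be one coordinate of $(x,O)$, and for $u>0$ put
$$v_u=\mathrm E\,\inf_{a\in\mathbb C}\mathrm E\Big[\frac{1-e^{-u|a-X|^2}}u\,\Big|\,O_1\Big].$$
The inner expectation is continuous in $a$ on the compact set $\mathbb C\cup\{\infty\}$, and it increases as $u\downarrow0$. The infimum therefore commutes with the limit. By monotone convergence, $v_u\uparrow\mathrm E\operatorname{Var}(X\mid O_1)\ge\operatorname{mmse}(\rho)$.

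Choose $u$ with $v_u\ge\operatorname{mmse}(\rho)-\tau/2$. The coordinates of $x$ are independent given $O$, so $\mathrm E\,e^{-u\|a(O)-x\|^2}\le(1-uv_u)^N$. Hence, for every such estimator,
$$\Pr\{\|a(O)-x\|^2\le N(\operatorname{mmse}(\rho)-\tau)\}\le e^{-u\tau N/2}.\tag{13}$$

Now consider the general estimator. Fix its seed and orthonormalize its measurement directions. Let $\zeta\in\mathbb C^k$ be the measurements and let $R=\|z\|^2$, so that $\|\zeta\|^2\le R$.

Given $(x,O)$, the vector $z$ is Gaussian with covariance $vI$, where $v=(\tau^{-2}+\rho)^{-1}$. For fixed directions, $\zeta$ has density at most $(\pi v)^{-k}$. Given $\zeta$, the variable $R$ has density at most $1/v$, because the squared modulus of one unmeasured coordinate already has this property.

The same bound on the joint density of $(R,\zeta)$ holds for adaptive directions. Indeed, by the chain rule, the density at a point equals the nonadaptive density for the directions that the estimator selects at that point.

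Apply (13) for each fixed value of $(R,\zeta)$, and integrate over $R\le3N$, $\|\zeta\|^2\le3N$. This gives
$$\Pr\{\|\hat z-x\|^2\le N(\operatorname{mmse}(\rho)-\tau),\ R\le3N\}\le\frac{(3N/v)^{k+1}}{k!}\,e^{-u\tau N/2}.$$
The prefactor is $e^{o(N)}$, so the right side tends to zero. Finally, $R\le3N$ and $\|z-x\|\le2\tau\sqrt N$ whp. The triangle inequality and $\operatorname{mmse}\le1$ finish the proof. ∎

**Lemma 4.** Fix $B$. Then whp every $j$ with $\hat\rho_j\le B$ satisfies
$$\ell_j\ge\operatorname{mmse}(\hat\rho_j+2\tau)-5\tau .$$

*Proof.* Round $\hat\rho_j$ up to a multiple of $\tau$. It suffices to show, for each fixed $\rho$, that whp no $j$ satisfies
$$\hat\rho_j\le\rho\quad\text{and}\quad\ell_j<\ell_*:=\operatorname{mmse}(\rho+\tau)-5\tau .\tag{14}$$
We may assume that $\ell_*>0$.

We build an estimator of the kind in Lemma 3, at SNR $\rho+\tau$, that simulates the experiment. From $O$ and its own Gaussian noise, it generates $K=\lfloor(\rho+\tau)/\theta^2\rfloor$ samples $Z_i$. From $\|z\|$ it draws $\tilde z$, and it then draws $\tilde y$ and $\omega$.

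It answers a forward query $u$ by measuring $u^{\rm H}z$ and sampling the forward analogue of (11). It answers backward queries by Lemma 2, with the bound $\rho+1/\ell_*$, using one measurement per sample. It makes at most $Q+K=o(N)$ measurements.

The estimator knows $\tilde z$ and the restriction of $V$ to $S_j$. It therefore knows $\ell_j$ and $P_{S_j}z=V^{\rm H}P_{\tilde S_j}\tilde z$. It outputs $P_{S_j}z$ at the first $j$ with $\ell_j<\ell_*$. It outputs zero if, before that, the experiment ends, the samples run out, or $\hat\rho$ would exceed $\rho$.

Suppose that (14) holds for some $j$. Every backward step up to the first such $j$ has $1/\ell\le1/\ell_*+\rho$. On the event in Lemma 2(b), the samples suffice to reach that step, and the output has error below $N\ell_*$. By Lemma 3, this has vanishing probability. ∎

### 4) The spectral side

Let $\hat s^{(t)}$ be the value of $\hat s$ after the $t$th block of type $A$. Let $\hat\rho^{(t)}$ and $\ell^{(t)}$ be the values of $\hat\rho$ and $\ell$ after the $t$th block of type $A^{\rm H}$, with $\hat\rho^{(0)}=0$. Put $s'_t=\hat s^{(t)}+2\tau$.

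**Lemma 5.** Fix $B$ and $1\le t\le T$. Then whp, if $\hat\rho^{(t-1)}+\hat s^{(t)}\le B$,
$$\ell^{(t)}\ge\frac{(1-\tau)^2}{s'_t+\Gamma_t(s'_t,\dots,s'_1)}.$$

*Proof.* Use the forward realization of Lemma 2. Let $K^{(b)}$ be the number of samples read by the end of the $b$th block of type $A$. Since $1/\ell_0\to1/(1+\tau^2)>1-\tau$, we have whp
$$1+\theta^2K^{(b)}\le s'_b\qquad(b\le t).\tag{15}$$

*Krylov containment.* A forward block enlarges $\tilde S$ only within the span of $\tilde S$ and the samples it reads. Let $\tilde S$ now denote the space at the start of a backward block. Throughout that block,
$$\mathcal R\subset\operatorname{span}\{\tilde y,H_1,\dots,H_Q\}+\Sigma\tilde S .$$
Every backward query $\Sigma^{\rm H}U^{\rm H}u$ in the block therefore lies in $\operatorname{span}\{\Sigma^{\rm H}\tilde y,\Sigma^{\rm H}H_j\}+\Lambda\tilde S$. By induction, every vector of $\tilde S$ after round $t$ has the form
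$$w=p(\Lambda)\Sigma^{\rm H}\tilde y+\sum_jh_j(\Lambda)\Sigma^{\rm H}H_j+\sum_{i\le K^{(t)}}\psi_i(\Lambda)\tilde Z_i .\tag{16}$$
Here $\deg p<t$, $\deg h_j<t$, and $\deg\psi_i\le t+1-b$ if sample $i$ was read in block $b$.

*A uniform norm bound.* The polynomials in (16) may depend on all the randomness, so we need a bound that holds for all of them at once.

Write $\tilde z=c\,g_0$, where $g_0$ is standard Gaussian and $c\to\sqrt{1+\tau^2}$ in probability. After truncating or extending $H_j$ and $n'$ to length $N$, we have
$$\tilde z-w=\sum_if_i(\Lambda)g_i$$
for a fixed family of $o(N)$ independent standard Gaussian vectors $g_i$. The family consists of $g_0$, $n'$, the $H_j$ and the first $\lceil(B+1)/\theta^2\rceil$ vectors $\tilde G_i$. Each $f_i$ is a polynomial of degree at most $t$ times a factor determined by $i$. That factor is $1$, $\sqrt\lambda$ or $\sqrt{\lambda(\sigma^2-\tau^2\lambda)}$.

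Let $\mathsf G$ be the matrix with columns $g_i$. For each fixed continuous real $f$, Bernstein's inequality and a net of the unit sphere in dimension $o(N)$ give
$$\Big\|\tfrac1N\mathsf G^{\rm H}f(\Lambda)\mathsf G-\Big(\int f\,d\mu\Big)I\Big\|_{\rm op}\to0\quad\text{in probability}.$$

Choose a real $L^2(\mu)$-orthonormal basis for each of the three finite-dimensional classes of functions. By Section II-B, functions of zero norm in these classes vanish on the spectrum of $\Lambda$. Consider the vectors $f(\Lambda)g_i/\sqrt N$, where $f$ ranges over the basis for the class of $i$. Applying the last display to products of two basis functions shows that their Gram matrix tends to $I$ in operator norm. Hence whp, for all choices of the $f_i$,
$$\tfrac1N\|\tilde z-w\|^2\ge(1-\tau)\sum_i\|f_i\|_\mu^2,$$
where $\|\cdot\|_\mu$ is the norm of $L^2(\mu)$.

Drop the terms with $H_j$. Using $c\ge1$ whp and $\sigma^2-\tau^2\lambda\ge(1-\tau)\sigma^2$, we obtain
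$$\frac{\|\tilde z-w\|^2}{N(1-\tau)^2}\ge\Big\|1-\lambda p-\theta\sum_i\psi_i\Big\|_\mu^2+\sum_i\|\psi_i\|_\mu^2+\sigma^2\int\lambda|p|^2d\mu .\tag{17}$$

*Minimization.* Expand the first two terms in the $\pi_k$. For $k\ge1$, at most $K^{(t+1-k)}$ of the $\psi_i$ have a component along $\pi_k$. For $k=0$, at most $K^{(t)}$ do. Also
$$\min_{b_1,\dots,b_K}\Big\{\Big|e-\theta\sum_ib_i\Big|^2+\sum_i|b_i|^2\Big\}=\frac{|e|^2}{1+\theta^2K}.$$
By (15), the right side of (17) is therefore at least
$$\frac{|1-d_0(p)|^2}{s'_t}+\sum_{k=1}^t\frac{|d_k(p)|^2}{s'_{t+1-k}}+\sigma^2\int\lambda|p|^2d\mu .$$
Equation (8) completes the proof. ∎

### 5) Completion of the proof

Let $o_\tau$ denote deterministic quantities that do not depend on $N$ and vanish as $\tau\to0$. We show by induction that, for sufficiently small $\tau$, whp
$$\hat s^{(t)}\le s_t+o_\tau,\qquad\hat\rho^{(t)}\le\rho_t+o_\tau\qquad(1\le t\le T).$$

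We start from $\hat\rho^{(0)}=\rho_0=0$. During the $t$th forward block, $\hat\rho$ stays equal to $\hat\rho^{(t-1)}$. On bounded intervals, $\operatorname{mmse}$ is uniformly continuous and bounded away from zero. Lemma 4 and (12) thus give
$$\hat s^{(t)}\le\phi(\hat\rho^{(t-1)})+o_\tau\le s_t+o_\tau .$$

During the following backward block, $\hat s$ stays equal to $\hat s^{(t)}$. Lemma 5, (12), and the monotonicity and continuity of $\Gamma_t$ give
$$\hat\rho^{(t)}=\frac1{\ell^{(t)}}-\hat s^{(t)}\le\Gamma_t(s'_t,\dots,s'_1)+o_\tau\le\rho_t+o_\tau .$$
This completes the induction.

The last forward block does not change $\hat\rho$, and it contains the query $\hat x$. By Lemma 4, whp
$$\tfrac1N\|\hat x-z\|^2\ge\ell_Q\ge\operatorname{mmse}(\rho_T)-o_\tau .$$
Since $\|z-x\|\le2\tau\sqrt N$ whp, a bound of the same form holds for $\|\hat x-x\|^2/N$. The law of $(x,\hat x)$ does not depend on $\tau$, so taking $\tau$ small proves Theorem 2. ∎

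## References

[1] L. Liu, S. Huang and B. M. Kurkoski, "Memory approximate message passing," arXiv:2106.02237, 2021. Full version: "Memory AMP," *IEEE Trans. Inf. Theory*, 2022.

[2] D. L. Donoho, A. Maleki and A. Montanari, "Message-passing algorithms for compressed sensing," *Proc. Natl. Acad. Sci.*, 2009.

[3] M. Bayati and A. Montanari, "The dynamics of message passing on dense graphs, with applications to compressed sensing," *IEEE Trans. Inf. Theory*, 2011.

[4] J. Ma and L. Ping, "Orthogonal AMP," *IEEE Access*, 2017.

[5] S. Rangan, P. Schniter and A. K. Fletcher, "Vector approximate message passing," *IEEE Trans. Inf. Theory*, 2019.

[6] K. Takeuchi, "Rigorous dynamics of expectation-propagation-based signal recovery from unitarily invariant measurements," *IEEE Trans. Inf. Theory*, 2020.

[7] K. Takeuchi, "Bayes-optimal convolutional AMP," arXiv:2003.12245.

[8] N. Skuratovs and M. Davies, "Compressed sensing with upscaled vector approximate message passing," arXiv:2011.01369.

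[9] Z. Fan, "Approximate message passing algorithms for rotationally invariant matrices," arXiv:2008.11892.

[10] R. Venkataramanan, K. Kögler and M. Mondelli, "Estimation in rotationally invariant generalized linear models via approximate message passing," arXiv:2112.04330.

[11] S. Huang, L. Liu and B. M. Kurkoski, "Memory AMP: Overflow avoidance, complexity reduction, and comparative analysis," arXiv:2608.08513.

[12] M. Celentano, A. Montanari and Y. Wu, "The estimation error of general first order methods," arXiv:2002.12903.

[13] A. Montanari and Y. Wu, "Statistically optimal first order algorithms: A proof via orthogonalization," arXiv:2201.05101.

[14] K. Takeuchi, "On the convergence of orthogonal/vector AMP: Long-memory message-passing strategy," arXiv:2111.05522 and arXiv:2201.11335.

[15] R. Dudeja, S. Liu and J. Ma, "Optimality of approximate message passing algorithms for spiked matrix models with rotationally invariant noise," arXiv:2405.18081.

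[16] M. Simchowitz, A. El Alaoui and B. Recht, "Tight query complexity lower bounds for PCA via finite sample deformed Wigner law," *Proc. STOC*, 2018.

[17] S. Chewi, J. de Dios Pont, J. Li, C. Lu and S. Narayanan, "Query lower bounds for log-concave sampling," arXiv:2304.02599.

[18] M. Dereziński, E. N. Epperly and R. A. Meyer, "The matrix-vector complexity of $Ax=b$," arXiv:2602.04842.

[19] G. Golub and W. Kahan, "Calculating the singular values and pseudo-inverse of a matrix," *J. SIAM Ser. B Numer. Anal.*, 1965.

[20] M. J. Fischer and L. J. Stockmeyer, "Fast on-line integer multiplication," *J. Comput. Syst. Sci.*, 1974.
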